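\documentclass[a4paper,12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,mathptmx,cite,bm}
\allowdisplaybreaks[1]
\newcommand{\MeV}{\,\mathrm{MeV}}
\newcommand{\Ord}[1]{\mathcal{O}(#1)}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\bm\epsilon}
\newcommand{\kh}{\hat{\bm k}}

\begin{document}
\begin{center}
\textbf{\Large Imprints of phase boundaries and of a critical point\\[2mm] on soft photon emission}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In the coexistence region of a first-order phase transition, the photon emission rate is usually taken to be the volume-weighted sum of the rates of the two phases. We show within relativistic hydrodynamics that this fails for soft photons. A phase boundary emits a spectrum $dN_\gamma/d\omega\propto1/\omega$ whose coefficient is fixed by the equation of state. We calculate it together with its first dissipative correction, and derive a sum rule and an area law for domains of arbitrary shape. Near the critical point we recover the known critical spectrum, but with an amplitude corrected by the squared slope of the coexistence pressure. Droplets of radius $R$ exceed that spectrum by a universal multiple of their volume fraction times $(R/\xi)^2$, where $\xi$ is the correlation length.
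\end{abstract}

\section{Introduction}

It is still unknown whether the QCD phase diagram contains a curve of first-order transitions with a critical end point (CEP). Photons leave a heavy-ion collision without rescattering, so they could record a passage through that region. Wunderlich and K\"ampfer \cite{WK,WK2} calculated their emission rates in the linear sigma model. The rates jump across the transition curve because the effective masses do, while the CEP itself leaves a modest trace. In the coexistence region, Ref.~\cite{WK} adds the rates of the two phases with their volume weights. We call this the lever rule. Later studies of first-order signatures, mostly with dileptons, likewise integrate local rates over the fireball \cite{Seck,Kitt}.

More has since been learned about the CEP. Soft modes enhance dilepton rates in the NJL model \cite{KK}, and the temperature derivative of the photon rate diverges in a holographic model \cite{Si}. The most general result known to us is due to Akamatsu, Asakawa, Hongo, Stephanov and Yee \cite{AAHSY}. At one loop in model H, which describes the critical dynamics \cite{SS}, they found that the soft rate $\omega\,dN_\gamma/d^3k\,d^4x$ grows like $\xi$ and behaves as $\omega^{-1/2}$ at the CEP. Their calculation concerns a single phase. One may ask what happens beyond the CEP, where the fluctuations have grown into domains.

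We answer this question by calculating the absorption of a light wave in a two-phase fluid. The field accelerates the two phases differently, which excites sound and shear waves at their boundary. The inverse process emits photons, with a rate $\propto\omega^{-2}$ that overtakes the lever rule at low frequencies, see \eqref{main}. For arbitrary domains the excess obeys the sum rule \eqref{sumrule} and the area law \eqref{area}. Near the CEP the same equations give the spectral shape of \cite{AAHSY}, and show that its amplitude lacks the factor in \eqref{chi}.

Several ingredients come from other fields. The mechanism is a relativistic counterpart of the electroacoustic effect in colloids \cite{OBrien}, and the boundary layers are those of classical acoustics \cite{LL}. Inhomogeneity is known to cause dissipation in electron fluids \cite{AKS}, to produce sound peaks in the optical conductivity \cite{CS}, and to shift spectral weight away from zero frequency \cite{Orenstein}. Dispersion relations along the light cone were used for photon rates by Meyer \cite{Meyer}. Soft photons from pions reflected at a boundary, a different mechanism, were proposed by Shuryak \cite{Shuryak}.

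\section{A model with CEP: Two-phase hydrodynamics}

We consider isospin-symmetric matter on the transition curve. The phases $j=1,2$ share the temperature $T$, chemical potential $\mu$ and pressure $p=p_c(T)$. They have volume fractions $x_j$, baryon densities $n_j$, entropy densities $s_j$, enthalpy densities $w_j=e_j+p=Ts_j+\mu n_j$ and adiabatic sound velocities $0<c_j<1$. No particular equation of state is assumed. We write $[f]=f_2-f_1$ for jumps and $\av f$ for volume averages.

An electric field accelerates a fluid element in proportion to $a=n/w$. With the Clapeyron equation $p_c'\equiv dp_c/dT=[s/n]/[1/n]$, the jump of $a$ is
\begin{equation}
\Delta\equiv[a]=-\frac{Tn_1n_2}{w_1w_2}\Big[\frac sn\Big]=\frac{Tp_c'\,[n]}{w_1w_2}.
\label{Delta}
\end{equation}
The sign of $p_c'$ distinguishes transitions of the liquid-gas type from those of the hadron-quark type \cite{SRK,WK}. We assume $\Delta\neq0$ unless stated otherwise.

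The electromagnetic current is $e(\bm J/2+\bm J_3)$, with baryon current $\bm J$. The isospin current $\bm J_3$ does not couple to the flow and gives a bounded contribution, which we omit. We absorb the factor $e/2$ in the electric field and take $\bm E\propto\eps\,e^{i\omega(\kh\cdot\bm r-t)}$, with a real unit vector $\eps\perp\kh$. To lowest order in $\alpha$, detailed balance \cite{MT} relates emission to the absorption of this wave:
\begin{equation}
\omega\frac{d^7N_\gamma}{d^3k\,d^4x}=\frac{\alpha}{4\pi^2}\,\frac{\omega}{e^{\omega/T}-1}\,\Sigma(\omega),
\qquad
\Sigma=\overline{\re g},\qquad g=\frac{\av{\bm E^*\!\cdot\bm J}}{|\bm E|^2}.
\label{rate}
\end{equation}
The bar averages over $\eps$ and $\kh$. The lever rule predicts $\Sigma_{\rm L}=x_1\Sigma_1+x_2\Sigma_2$, where $\Sigma_j$ belongs to the homogeneous phase $j$.

Within each phase, the linearized equations in the Landau frame read \cite{Kovtun}
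\begin{gather}
\partial_t\delta e+w\nabla\!\cdot\bm v=0,\qquad
w\,\partial_t\bm v+\nabla\delta p-\nabla\!\cdot\tau=n\bm E,\qquad
\partial_t\psi+\nabla\!\cdot\bm I=0,\label{hydro}\\
\bm J=n\bm v+\bm I,\qquad \bm I=\sigma(\bm E-\nabla\varphi),\qquad
\tau_{kl}=\eta(\partial_kv_l+\partial_lv_k)+(\zeta-\tfrac23\eta)\delta_{kl}\nabla\!\cdot\bm v.\nonumber
\end{gather}
Here $\sigma$, $\eta$, $\zeta$ are the baryon conductivity and the shear and bulk viscosities, and
\begin{equation}
\varphi=T\,\delta(\mu/T),\qquad \psi=\delta n-a\,\delta e=-\frac{n^2T}{w}\,\delta(s/n).
\label{psi}
\end{equation}
The Gibbs--Duhem relation gives $\delta T/T=\delta p/w-a\varphi$, hence $\delta e\,\delta T/T+\varphi\,\delta n=\delta p\,\delta e/w+\varphi\psi$. Thus $(\delta e/w,\psi)$ is conjugate to $(\delta p,\varphi)$, and the matrix relating the two pairs is symmetric:
\begin{equation}
\psi=\chi(\varphi-\beta\,\delta p),\qquad \frac{\delta e}{w}=\frac{\delta p}{wc^2}-\beta\psi .
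\label{thermo}
\end{equation}
The coefficients are $\beta=T(\partial(\mu/T)/\partial p)_{s/n}$ and $\chi=n^2Tc_p/w^2$, with $c_p$ the isobaric heat capacity per volume. Multiplying \eqref{hydro} by $\delta p/w$, $\bm v$ and $\varphi$ yields, on time average,
\begin{equation}
\bm E\cdot\bm J=\tau_{kl}\partial_kv_l+\bm I^2/\sigma+\nabla\!\cdot\bm F,\qquad
\bm F=\delta p\,\bm v-\tau\cdot\bm v+\varphi\bm I.
\label{balance}
\end{equation}

Now let a phase boundary with normal along $z$ move with velocity $u$, allowing one phase to convert into the other. Conservation of energy and baryon number requires $[w(v_z-u)]=0$ and $[n(v_z-u)+I_z]=0$. The normal stress $\delta p-\tau_{zz}$, the tangential stress and the tangential velocity are continuous. Local equilibrium means that $\varphi$ and $\delta T/T-\tau_{zz}/w$ are continuous, too. Eliminating $u$ and $\delta T$, we obtain
\begin{equation}
[v_z+bI_z]=0,\qquad \varphi=b\,(\delta p-\tau_{zz}),\qquad b=[1/w]/\Delta .
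\label{bc}
\end{equation}
These conditions imply $[F_z]=0$, so the absorbed power equals the dissipation in the two phases.

\section{Photon emissivity of a phase boundary}

Let phase 1 fill $z<0$ and phase 2 fill $z>0$, and let $\vartheta$ be the angle between $\kh$ and the $z$ axis. The labels $\parallel$ and $\perp$ denote tangential components in and normal to the plane of incidence. We expand in $\omega$ at fixed material parameters and choose $\bm E=-i\omega\eps\,e^{i\omega(\kh\cdot\bm r-t)}$.

In each phase the field drives a transverse flow of amplitude $\bm v=a_j\eps\,(1+\Ord\omega)$, with $\delta p=\varphi=0$. Its dissipation gives the lever rule, with $\Sigma_j(0)=\sigma_j+a_j^2\eta_j$. This flow jumps by $\Delta\,\eps$ at the boundary. To repair the jump we add source-free solutions of \eqref{hydro} that travel or decay away from $z=0$. They are a sound wave with $\psi=0$, shear layers $\propto\exp(-|z|\sqrt{-i\omega w_j/\eta_j})$ with $\nabla\!\cdot\bm v=0$, and a diffusion layer $\propto\exp(-|z|\sqrt{-i\omega\chi_j/\sigma_j})$ at constant pressure. By \eqref{hydro} and \eqref{thermo} their values at $z=0$ are, with the upper sign for phase 2,
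\begin{align}
&\text{sound:}&&\delta p=P,\quad \varphi=\beta_jP,\quad v_\parallel=P\sin\vartheta/w_j,\quad v_z=\pm Y_jP,\nonumber\\
&\text{shear:}&&v_{\parallel,\perp}=\mp\tau_{\parallel,\perp}/Z_j,\quad v_z=\tau_\parallel\sin\vartheta/w_j,\label{modes}\\
&\text{diffusion:}&&\varphi=(b-\beta_j)P,\quad I_z=\pm y_j\varphi,\quad v_z=-\beta_jI_z,\nonumber
\end{align}
where
\begin{equation}
Y_j=\frac{\sqrt{c_j^{-2}-\sin^2\vartheta}}{w_j},\qquad Z_j=\sqrt{-i\omega\eta_jw_j},\qquad y_j=\sqrt{-i\omega\sigma_j\chi_j}.
\label{YZ}
\end{equation}
The pressure $P$ and the tangential stresses $\tau_{\parallel,\perp}$ are common to both sides. The diffusion amplitude has been fixed by $\varphi=bP$. The last relation in \eqref{modes} follows from $\nabla\!\cdot\bm v=\beta\,\partial_t\psi=-\beta\,\nabla\!\cdot\bm I$.

We will find $P=\Ord1$, so that $\tau_{\parallel,\perp}$ and $I_z$ are $\Ord{\omega^{1/2}}$. All terms left out of the matching are $\Ord\omega$. They are the viscous stresses and diffusion currents of the driven flow and of the sound wave, the normal stresses in the layers, and the tangential velocity in the diffusion layer. A surface tension would add a pressure $\propto k_\parallel^2u/\omega=\Ord\omega$. A finite resistance to phase conversion would dissipate $\Ord\omega$, because the fluxes through the boundary are $\Ord{\omega^{1/2}}$.

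We abbreviate
\begin{equation}
Y=Y_1+Y_2,\qquad Z=\frac{Z_1Z_2}{Z_1+Z_2},\qquad Y_D=\sum_j(b-\beta_j)^2y_j,\qquad h=[1/w]\sin\vartheta .
\end{equation}
Continuity of the tangential velocity and the first condition in \eqref{bc} become
\begin{equation}
\tau_\parallel=Z(\Delta\epsilon_\parallel+hP),\qquad \tau_\perp=Z\Delta\epsilon_\perp,\qquad
\Delta\epsilon_z+(Y+Y_D)P+h\tau_\parallel=0,
\end{equation}
and therefore
\begin{equation}
P=-\Delta\,\frac{\epsilon_z+Zh\epsilon_\parallel}{Y+Y_D+Zh^2}.
\label{P}
\end{equation}

The added waves are source-free. By \eqref{balance}, the power they dissipate per area equals the jump of their own flux $F_z$. Their jumps of $v_z+bI_z$ and of $v_{\parallel,\perp}$ are $-\Delta\epsilon_z$ and $-\Delta\epsilon_{\parallel,\perp}$, so this power is
\begin{equation}
\Delta\re(-P\epsilon_z+\tau_\parallel\epsilon_\parallel+\tau_\perp\epsilon_\perp)
=\Delta^2\re\left\{\frac{\epsilon_z^2-Z^2h^2\epsilon_\parallel^2}{Y+Y_D+Zh^2}+Z(1-\epsilon_z^2)\right\}.
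\label{power}
\end{equation}
The $Z^2$ term is $\Ord\omega$. So is the interference with the driven flow in the dissipation. Indeed, the gradients and the diffusion current of that flow are $\Ord\omega$. The gradients of the added waves have $\Ord1$ integrals against $e^{-ik_zz}$, since $c_j<1$ excludes phase matching.

It remains to divide by $|\bm E|^2=\omega^2$ and to average. The polarization average replaces $\epsilon_z^2$ by $(1-m^2)/2$, where $m=\cos\vartheta$. For widely separated flat boundaries of total area $A$ in a volume $V$ we arrive at
\begin{equation}
\Sigma-\Sigma_{\rm L}=\frac AV\left(\frac{Tp_c'\,[n]}{w_1w_2}\right)^{2}
\left\{\frac{C_0}{\omega^2}+\frac{C_1}{\omega^{3/2}}+\Ord{\omega^{-1}}\right\}.
\label{main}
\end{equation}
With $Z=\bar Z\sqrt{-i\omega}$ and $Y_D=\bar Y_D\sqrt{-i\omega}$, the coefficients are
\begin{align}
C_0&=\int_0^1dm\,\frac{1-m^2}{2Y(m)},\qquad Y(m)=\sum_j\frac{\sqrt{c_j^{-2}-1+m^2}}{w_j},\label{C0}\\
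C_1&=\frac{\sqrt2}{3}\bar Z-\frac1{\sqrt2}\int_0^1dm\,\frac{1-m^2}{2Y(m)^2}\Big(\bar Y_D+(1-m^2)[1/w]^2\bar Z\Big).\label{C1}
\end{align}
No assumption on the size of the jumps has been made. The leading coefficient $C_0$ is positive and contains no transport coefficient. Viscosity, diffusion and phase conversion first enter through $C_1$.

Inserting \eqref{main} in \eqref{rate} gives the number of soft photons emitted per time and boundary area,
\begin{equation}
\frac{dN_\gamma}{dt\,dA\,d\omega}=\frac{\alpha}{\pi}\,\frac{TC_0\Delta^2}{\omega}\,\big(1+\Ord{\omega^{1/2}}\big).
\label{yield}
\end{equation}
The shape is that of bremsstrahlung, but the emission is steady and occurs in equilibrium. By \eqref{power}, its leading part is polarized in the plane of incidence.

\section{Photon emissivity of the mixed phase}

We now allow domains of arbitrary shape, repeated periodically with a cell of volume $V$. In this section the boundaries are impermeable, $\sigma=0$, and surface tension is neglected. For a flat boundary these simplifications do not affect $C_0$. To make the equations causal, we let the traceless and the scalar part of $\tau$ relax to their values in \eqref{hydro} with times $t_\eta$ and $t_\zeta$ \cite{IS}.

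Collect $\bm v$, $\delta p$ and the two parts of $\tau$ in a vector $U$. Divide the pressure equation $\partial_t\delta p+wc^2\nabla\!\cdot\bm v=0$ by $wc^2$, and the relaxation equations by $2\eta$ and $\zeta$. The system, including its boundary conditions, then takes the form
\begin{gather}
M_0\partial_tU+\bm\Gamma\cdot\nabla U+KU=(n\bm E,0,0,0),\\
M_0=\mathrm{diag}\Big(w,\frac1{wc^2},\frac{t_\eta}{2\eta},\frac{t_\zeta}\zeta\Big),\qquad
K=\mathrm{diag}\Big(0,0,\frac1{2\eta},\frac1\zeta\Big),\nonumber
\end{gather}
with constant symmetric matrices $\bm\Gamma$. All characteristic velocities are taken to be below one, which means that $M=M_0-\kh\cdot\bm\Gamma$ is positive definite.

For $\bm E=\eps\,e^{\lambda(t-\kh\cdot\bm r)}$, where $\lambda=-i\omega$, we split off the exponential and obtain
\begin{equation}
g(\lambda)=\av{G\cdot(\lambda M+L)^{-1}G},\qquad L=\bm\Gamma\cdot\nabla+K,\qquad G=(n\eps,0,0,0).
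\end{equation}
The operator $L$ is the sum of a skew-adjoint and a bounded non-negative operator. Hence $g$ is analytic with $\re g\ge0$ for $\re\lambda>0$, and it is real for real $\lambda$. Also $\lambda g$ is bounded for $\lambda>0$. Herglotz's theorem then gives a positive measure $\rho$ with
\begin{equation}
g(\lambda)=\int_{[0,\infty)}\frac{\lambda\,d\rho(\omega)}{\lambda^2+\omega^2},\qquad
d\rho=\frac2\pi\re g\;d\omega\quad\text{for }\omega>0.
\label{herglotz}
\end{equation}

The total weight of $\rho$ is $\lim_{\lambda\to\infty}\lambda g=\av{G\cdot M^{-1}G}$. This is the volume average of a local quantity, so it obeys the lever rule.

The weight at $\omega=0$ is $\lim_{\lambda\to0}\lambda g$. By the mean ergodic theorem, it is the squared norm of the projection of $M^{-1}G$ on the kernel of $L$, in the scalar product $\av{U\cdot MU'}$. Now $LU=0$ implies $\av{U\cdot KU}=0$, so $\tau=0$. Then the strain rate and $\nabla\delta p$ vanish, and the kernel consists of constant $\bm v$ and $\delta p$. On this kernel $M$ mixes $\delta p$ only with $\kh\cdot\bm v$, while $\eps\perp\kh$. The weight at $\omega=0$ is therefore $\av n^2/\av w$. The lever rule would instead give $\av{n^2/w}$.

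The difference must reside at positive frequencies:
\begin{equation}
\int_{0^+}^\infty d\omega\,(\Sigma-\Sigma_{\rm L})
=\frac\pi2\left(\Big\langle\frac{n^2}w\Big\rangle-\frac{\av n^2}{\av w}\right)
=\frac\pi2\,x_1x_2\,\frac{(Tp_c'\,[n])^2}{w_1w_2\av w}.
\label{sumrule}
\end{equation}
This sum rule is exact in the model. It is independent of the geometry, the viscosities and the relaxation times. In particular, no arrangement of the domains can restore the lever rule unless $\Delta=0$.

Next we show that the leading term of \eqref{main} survives for curved boundaries and multiple reflections of sound. We take the ideal limit $\tau=0$ and any smooth boundary, with normal $\bm N$ pointing into phase 2. The spectrum now consists of acoustic resonances, so the statement concerns its average.

Let $\lambda>0$ and $\bm D=\nabla-\lambda\kh$, and write $p$ for the amplitude of $\delta p$. The equations are $\lambda w\bm v+\bm Dp=n\eps$ and $\lambda p/(wc^2)+\bm D\cdot\bm v=0$. Eliminating $\bm v$ gives $B(p,f)=\ell(f)$ for all periodic test functions $f$, where
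\begin{align}
B(p,f)&=\Big\langle\frac{\lambda^2pf}{wc^2}+\frac{(\nabla p-\lambda\kh p)\cdot(\nabla f+\lambda\kh f)}{w}\Big\rangle,\\
\ell(f)&=\av{a\,\eps\cdot\nabla f}=-\frac\Delta V\oint f\,\eps\cdot\bm N\,dA.
\end{align}
Moreover $\lambda g=\av{n^2/w}-\ell(p)$, and the total weight of $\rho$ is $\av{n^2/w}$. By \eqref{herglotz},
\begin{equation}
\ell(p)=\int\frac{\omega^2\,d\rho(\omega)}{\lambda^2+\omega^2}.
\label{stieltjes}
\end{equation}
Since $c_j<1$, the expression $\|f\|^2\equiv B(f,f)=\av{(|\nabla f|^2+\lambda^2(c^{-2}-1)f^2)/w}$ defines a norm. For large $\lambda$ we have $\av{f^2}^{1/2}=\Ord{\lambda^{-1}}\|f\|$. The trace inequality $\oint f^2\le{\rm const}\int(\lambda f^2+|\nabla f|^2/\lambda)$ gives $|\ell(f)|=\Ord{\lambda^{-1/2}}\|f\|$.

Let $d$ be the signed distance from the boundary. Evaluate $\bm N$ and $m=\kh\cdot\bm N$ at the nearest boundary point, and take $Y_j$ from \eqref{YZ} with $\sin^2\vartheta=1-m^2$. In phase $j$ we set
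\begin{equation}
p_0=-\frac{\Delta\,\eps\cdot\bm N}{\lambda Y(m)}\,\exp\{\lambda(md-w_jY_j|d|)\},
\end{equation}
multiplied by a fixed smooth cutoff equal to one near the boundary. This function is continuous, and it decays on both sides because $w_jY_j>|m|$.

Integrate $B(p_0,f)$ by parts in each phase. The surface term is $-V^{-1}\oint f\,[\bm N\cdot\bm Dp_0/w]\,dA$, which equals $\ell(f)$ exactly. The volume term is $\av{fr}$, with $r=(\lambda^2c^{-2}-\bm D^2)p_0/w$. The terms of order $\lambda$ in $r$ cancel, because $(w_jY_j)^2=c_j^{-2}-1+m^2$. What remains comes from curvature, tangential derivatives and the cutoff, and is bounded by ${\rm const}\times e^{-\kappa\lambda|d|}$ for some $\kappa>0$. Thus $\av{r^2}=\Ord{\lambda^{-1}}$.

From $\|p-p_0\|^2=-\av{(p-p_0)r}$ we now get $\|p-p_0\|=\Ord{\lambda^{-3/2}}$. Consequently
\begin{equation}
\ell(p)=\ell(p_0)+\Ord{\lambda^{-2}}=\frac{\Delta^2}{\lambda V}\oint\frac{(\eps\cdot\bm N)^2}{Y(m)}\,dA+\Ord{\lambda^{-2}}.
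\end{equation}
We apply the Tauberian theorem for Stieltjes transforms \cite{BGT} to \eqref{stieltjes}. It states that, for a positive measure $\nu$, the behavior $\int d\nu(y)/(y+s)\sim Cs^{-1/2}$ as $s\to\infty$ implies $\nu([0,y])\sim(2C/\pi)y^{1/2}$. Taking $y=\omega^2$ and $d\nu=\omega^2d\rho$, and averaging over $\eps$ and $\kh$, we obtain
\begin{equation}
\lim_{\Omega\to\infty}\frac1\Omega\int_0^\Omega d\omega\,\omega^2\,\Sigma(\omega)=\frac AV\,\Delta^2C_0 .
\label{area}
\end{equation}
The average may be taken inside the limit because the estimates are uniform in $\eps$ and $\kh$. The geometry thus enters only through the area. For domains of size $R$ in a viscous medium, the limit refers to frequencies above $c/R$ but below those at which sound is overdamped.

\section{Photon emissivities near the CEP}

Near the CEP the jumps become small, and we can treat domains and critical fluctuations together. The field $\psi$ relaxes there much more slowly than the flow. As in \cite{AAHSY}, we regard it as frozen and the viscosities as uniform.

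Let $\bar a=\av n/\av w$. At uniform pressure, the field \eqref{psi} is $\psi(\bm r)=n-\bar aw$, and the force splits as
\begin{equation}
n\bm E=\bar a\,w\bm E+\psi\bm E .
\end{equation}
The first term gives all fluid elements the same acceleration $\bar a\bm E$. The resulting flow has no divergence and gradients of order $\bar a|\bm E|$, so its contribution to $\Sigma$ stays bounded. Only the second term can produce an enhancement.

To second order in the inhomogeneity, the flow driven by $\psi\bm E$ propagates in the average medium. Let $S(q)$ be the equal-time structure factor of $\psi$, assumed isotropic. Solving \eqref{hydro} for each Fourier component gives
\begin{equation}
\Sigma_\psi=\int\frac{d^3q}{(2\pi)^3}\,S(|\bm q-\bm k|)\re\left\{
\frac{1-(\eps\cdot\hat{\bm q})^2}{\eta q^2-i\omega w}
+\frac{(\eps\cdot\hat{\bm q})^2}{(\zeta+\frac43\eta)q^2-i\omega w+iwc^2q^2/\omega}\right\}.
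\end{equation}
At low frequencies the first term is dominated by $q\gg k$. For weakly damped sound, the real part of the second is $\pi(\eps\cdot\hat{\bm q})^2\delta(\omega-cq)/2w$. Hence
\begin{equation}
\Sigma_\psi=\frac1{3\pi^2}\re\int_0^\infty\frac{dq\,q^2S(q)}{\eta q^2-i\omega w}
+\frac{\omega^2}{16\pi wc^3}\int_{-1}^1dm\,(1-m^2)\,S\Big(\frac\omega c\sqrt{1-2cm+c^2}\Big).
\label{weak}
\end{equation}

This formula provides an independent check of Section 3. Sharp boundaries, across which $\psi$ jumps by $w\Delta$, give Porod's law $S=2\pi(w\Delta)^2(A/V)/q^4$ \cite{Porod}. Inserting it in \eqref{weak} yields the form \eqref{main} with
\begin{equation}
C_0=\frac{w}{8c^2}\big((1+c^2)\operatorname{artanh}c-c\big),\qquad C_1=\frac{\sqrt{\eta w}}{3\sqrt2}.
\end{equation}
The same values follow from \eqref{C0} and \eqref{C1} for equal $w_j$, $c_j$, $\eta_j$ and $\sigma=0$.

For equilibrium fluctuations we use the Ornstein--Zernike form $S=T\chi/(1+q^2\xi^2)$. The first term of \eqref{weak} dominates and gives
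\begin{equation}
\Sigma_{\rm crit}=\frac{T\chi}{6\pi\eta\xi}\,\frac{1-(1-\hat\omega)\sqrt{\hat\omega/2}}{1+\hat\omega^2},\qquad \hat\omega=\frac{\omega w\xi^2}{\eta}.
\label{crit}
\end{equation}
The function of $\hat\omega$ is the one found in \cite{AAHSY}. The current correlator of that work, however, contains the baryon susceptibility $\chi_B=(\partial n/\partial\mu)_T$ in place of $\chi$.

The two are different. The diverging fluctuation points in the direction in which the coexisting phases differ, $\delta s/\delta n=-d\mu_c/dT$, where $\mu_c(T)$ is the transition curve. With $p_c'=s+n\,d\mu_c/dT$, Eq.~\eqref{psi} gives $\psi=(Tp_c'/w)\,\delta n$. For the leading singularity, therefore,
\begin{equation}
\chi=\Big(\frac{Tp_c'}{w}\Big)^2\chi_B .
\label{chi}
\end{equation}
The factor arises because a density fluctuation changes the inertia as well as the charge. The momentum density is $\bm\pi=(w+\delta w)\bm v$, so the convective current is $\bar a\bm\pi+\psi\bm v$. Reference \cite{AAHSY} keeps $\delta n$ in the current but holds $w$ constant. The zero-frequency limit confirms \eqref{chi}: by \eqref{hydro} and \eqref{thermo} the conductivity is $\chi D$, and Kawasaki's diffusion constant $D=T/(6\pi\eta\xi)$ \cite{Kawasaki} reproduces \eqref{crit} at $\hat\omega=0$.

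The correction can be large. The model of \cite{WK} has $T=74\MeV$, a quark chemical potential of $278\MeV$ and an entropy per quark of about $2.8$ at the CEP. It is of the liquid-gas type with $d\mu_c/dT<0$, so $0<Tp_c'/w<Ts/w\approx0.43$. The critical enhancement is thus reduced by a factor of more than five. If $p_c'=0$ at the CEP, its leading term vanishes altogether.

Finally, consider dilute, uncorrelated spherical droplets with radius $R\gg\xi$ and volume fraction $x$. The first term of \eqref{weak} is then $2x(w\Delta)^2/3\eta$ times the real part of the average, over one droplet, of the decaying solution of $(y^2/R^2-\nabla^2)f=\theta(R-r)$. Here $y=R\sqrt{-i\omega w/\eta}$. Inside the droplet,
\[
f=\frac{R^2}{y^2}\Big(1-(1+y)e^{-y}\,\frac{\sinh(yr/R)}{yr/R}\Big),
\]
so that
\begin{equation}
\Sigma_{\rm drop}=\frac{2x(w\Delta)^2R^2}{3\eta}\re\left\{\frac1{y^2}-\frac{3(1+y)e^{-y}(y\cosh y-\sinh y)}{y^5}\right\}.
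\label{drop}
\end{equation}
For $|y|\gg1$ this tends to the $C_1$ term of \eqref{main}, with $A/V=3x/R$. For $|y|\ll1$ the sound term is negligible, and the rate saturates at $4x(w\Delta)^2R^2/15\eta$. This value agrees with the Hadamard--Rybczy\'nski mobility of a drop of equal viscosity \cite{LL}.

We compare the saturation value with \eqref{crit} at the same point of the transition curve. By \eqref{Delta} and \eqref{chi}, the slope $p_c'$ and the viscosity cancel:
\begin{equation}
\frac{\Sigma_{\rm drop}(0)}{\Sigma_{\rm crit}(0)}=\frac{96\pi}{5u^*}\,x\,\frac{R^2}{\xi^2}\approx4.2\,x\,\frac{R^2}{\xi^2},
\qquad u^*=\frac{12\,T\chi_B}{[n]^2\xi^3}.
\label{ratio}
\end{equation}
Here $u^*=14.3(1)$ is the universal low-temperature coupling of the three-dimensional Ising model \cite{CH}. The prefactor inherits the Ornstein--Zernike and frozen-field approximations of \eqref{crit}. Droplets are the stronger source of the softest photons once $R\gtrsim\xi/(2\sqrt x)$.

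\section{Summary}

We have shown that the soft photon rate of a mixed phase is not the weighted sum of the rates of its phases. The boundaries add a term $\propto\omega^{-2}$, more singular than the $\omega^{-1/2}$ law at the CEP. Its coefficient and the integrated excess are fixed by the equation of state, the boundary area and the volume fractions. The boundary emission and the critical enhancement are both proportional to $(dp_c/dT)^2$. The slope that classifies the type of the transition therefore also sets the strength of its soft photon signal.

The results rest on different assumptions. Equation \eqref{main} is a low-frequency expansion for flat boundaries that includes all first-order transport and phase conversion. Its range shrinks near the CEP, where the bulk viscosity grows. Equations \eqref{sumrule} and \eqref{area} hold for arbitrary shapes and jumps, but for impermeable boundaries without surface tension. Section 5 is of second order in the inhomogeneity and omits the weak critical anomaly of the shear viscosity.

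Throughout, $\omega$ must lie in the hydrodynamic range and above both the plasma frequency and the inverse lifetime of the domains. We make no statement about the GeV photons studied in \cite{WK}. For $R=3\,$fm and $c=0.5$, the scale $c/R$ is about $30\MeV$, so the window for \eqref{main} in a heavy-ion collision is narrow at best. Whether the excess is visible above the background is not settled here. To decide this, one would fold \eqref{weak} with the structure factors from a dynamical calculation of spinodal clumping, such as \cite{SRK}.

\end{document}
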